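\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[A quadratic minimum and Haar multipliers]{A quadratic minimum and two weight inequalities for Haar multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of the necessary and sufficient conditions of Nazarov, Treil and Volberg for the two weight boundedness of Haar multipliers. The hard step, their bilinear imbedding theorem, is obtained in a few lines by minimizing a quadratic polynomial in two variables. No paraproducts, stopping times, maximal functions or concavity estimates are needed, and the Carleson imbedding theorem comes out as a special case.
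\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

For the Hilbert transform, the weighted $L^2$ problem with one weight has two classical solutions, due to Helson and Szeg\H{o} and to Hunt, Muckenhoupt and Wheeden. With two weights, a condition of Muckenhoupt type no longer suffices. Sawyer \cite{S1,S2} found the right substitute for maximal functions and for fractional and Poisson integrals: one tests the inequality on characteristic functions. Nazarov, Treil and Volberg \cite{NTV1} showed that this test also works for a family of operators with cancellation, the Haar multipliers. Our aim is to simplify the proof of their result.

Let $\cD$ be the dyadic lattice in $\R$, let $I_-,I_+$ be the halves of $I\in\cD$, and let $h_I=|I|^{-1/2}(\chi_{I_-}-\chi_{I_+})$. The notation $I\subset J$ allows $I=J$. We fix locally integrable weights $w,v\ge0$ and write
\[
(f,g)=\int fg\,dx,\qquad w(I)=\int_I w\,dx,\qquad \av wI=\frac{w(I)}{|I|},\qquad \|f\|_w=\|f\|_{L^2(w)}.
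\]
All kernels below are real, so we work with real functions. If $w(I)v(I)=0$, the term corresponding to $I$ is understood to be zero in every sum.

The Haar multipliers are the operators
\[
T_\sigma f=\sum_{I\in\cD}\sigma_I(f,h_I)h_I,\qquad \sigma_I=\pm1.
\]
We ask when
\begin{equation}\label{main}
\|T_\sigma(fw)\|_v\le C\|f\|_w\qquad\text{for all }\sigma\text{ and all }f\in L^2(w),
\end{equation}
that is, when the operators $v^{1/2}T_\sigma w^{1/2}$ are uniformly bounded in $L^2$.

To avoid questions of convergence, we let $\sigma$ run over finitely supported sequences with values $0,\pm1$. Then \eqref{main} is equivalent to the symmetric inequality
\begin{equation}\label{form}
\Lambda(f,g):=\sum_{I\in\cD}|(fw,h_I)(gv,h_I)|\le C\|f\|_w\|g\|_v .
\end{equation}
Nothing is lost by this convention. Each such $\sigma$ is the mean of two sequences of signs, so hypotheses stated for signs hold for it too. Conversely, \eqref{form} makes the series for $T_\sigma(fw)$ converge weakly in $L^2(v)$, with the bound \eqref{main}, for every sequence of signs.

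Here are the three main results of \cite{NTV1}, with the constants that our proof gives.

\begin{thm}\label{t1}
The estimate \eqref{main} holds if and only if there is $A<\infty$ such that, for all $J\in\cD$ and all $\sigma$,
\begin{equation}\label{test}
\int_J|T_\sigma(\chi_Jw)|^2v\,dx\le A^2w(J),\qquad
\int_J|T_\sigma(\chi_Jv)|^2w\,dx\le A^2v(J).
\end{equation}
The best constants satisfy $A\le C\le 77A$.
\end{thm}

The other two involve the positive operator
\[
T_0f=\sum_{I\in\cD}\frac{\alpha_I}{|I|}\av fI\chi_I,\qquad
\alpha_I=\frac{|(w,h_I)(v,h_I)|}{\av wI\av vI}.
\]
Since $(w,h_I)=\frac12|I|^{1/2}(\av w{I_-}-\av w{I_+})$, this is the operator of \cite{NTV1} divided by $4$.

\begin{thm}\label{t2}
The estimate \eqref{main} holds if and only if $f\mapsto T_0(fw)$ is bounded from $L^2(w)$ to $L^2(v)$ and there is $B<\infty$ such that, for all $J\in\cD$,
\begin{align}
\av wJ\av vJ&\le B^2,\label{c1}\\
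\sum_{I\subset J}(w,h_I)^2\av vI&\le B^2w(J),\label{c2}\\
\sum_{I\subset J}(v,h_I)^2\av wI&\le B^2v(J).\label{c3}
\end{align}
\end{thm}

\begin{thm}\label{t3}
Let the coefficients $\alpha_I$ of $T_0$ be arbitrary nonnegative numbers. Then $f\mapsto T_0(fw)$ is bounded from $L^2(w)$ to $L^2(v)$ if and only if there is $A<\infty$ such that, for all $J\in\cD$,
\begin{equation}\label{test0}
\Bigl\|\sum_{I\subset J}\frac{\alpha_I}{|I|}\av wI\chi_I\Bigr\|_v^2\le A^2w(J),\qquad
\Bigl\|\sum_{I\subset J}\frac{\alpha_I}{|I|}\av vI\chi_I\Bigr\|_w^2\le A^2v(J).
\end{equation}
In that case its norm is at most $5A$.
\end{thm}

In \cite{NTV1} the first two theorems are reduced to the third, the bilinear imbedding theorem. That theorem is proved there with a Bellman function of nine variables, built from two pieces which work in different regions. Lacey, Sawyer and Uriarte-Tuero \cite{LSU} extended it to $L^p$, and Treil \cite{T} and Hyt\"onen \cite{H} gave shorter proofs, based on stopping cubes and the maximal theorem.

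The shortest earlier proof of Theorem \ref{t1} that we know avoids the bilinear theorem. It is due to Nazarov, Treil and Volberg \cite{NTV2}; see also \cite[Theorem 8.1]{TTV}. One expands in two weighted Haar systems, constructs two paraproducts, computes the matrix of what remains after subtracting them, and estimates this remainder. The paraproducts are bounded by the Carleson imbedding theorem, which needs a proof of its own.

We show that the bilinear theorem is as easy as the Carleson theorem itself. To each interval $J$ we attach a quadratic polynomial in two variables. Its minimum over the positive quadrant exceeds the sum of the minima for $J_-$ and $J_+$ by at least a fixed multiple of the term that we want to estimate, and the sum telescopes. What is left of Theorems \ref{t1} and \ref{t2} is a termwise comparison of two series. Thus all three theorems follow from the inequalities of Cauchy--Schwarz and Bessel and the sign of a derivative at a minimum.

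The new part is Section \ref{s:imb}. Sections \ref{s:nec} and \ref{s:red} are a shortened form of the reduction in \cite{NTV1}, included in full. The telescoping scheme and, up to a small change, the quantities $K,M,N$ below also come from that paper. The concluding remarks describe how our minimum is related to its Bellman function.

\section{Necessary conditions}\label{s:nec}

Taking $f=\chi_J$ in \eqref{main} and using the symmetry of \eqref{form}, we get \eqref{test} with $A=C$.

Next, \eqref{test} implies \eqref{c1}--\eqref{c3} with $B=2A$. To see this, average the first inequality in \eqref{test} over all choices of signs on a finite family of intervals, and let the family increase to $\cD$. The result is
\begin{equation}\label{aver}
\sum_{I\in\cD}(\chi_Jw,h_I)^2\int_Jh_I^2\,v\,dx\le A^2w(J).
\end{equation}
The terms with $I\subset J$ form the left side of \eqref{c2}. The term in which $I$ is the parent of $J$ equals $\frac14\av wJ\av vJw(J)$, which gives \eqref{c1}. Condition \eqref{c3} follows by symmetry.

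\section{Reduction of Theorems \ref{t1} and \ref{t2} to the imbedding theorems}\label{s:red}

From now on $f\in L^2(w)$ and $g\in L^2(v)$, and their weighted averages are denoted by
\[
f_I=\frac1{w(I)}\int_Ifw\,dx,\qquad g_I=\frac1{v(I)}\int_Igv\,dx.
\]
We will compare $\Lambda$ with
\[
\Lambda_0(f,g)=\sum_{I\in\cD}|f_I(w,h_I)\,g_I(v,h_I)|.
\]
For $f,g\ge0$ this is exactly $(T_0(fw),gv)$.

We use Theorem \ref{t3} and the following form of the Carleson imbedding theorem. Both are proved in Section \ref{s:imb}, which is independent of the present section.

\begin{lm}\label{carl}
If $\kappa_I\ge0$ and $\sum_{I\subset J}\kappa_I\le Aw(J)$ for all $J\in\cD$, then $\sum_I\kappa_If_I^2\le5A\|f\|_w^2$.
\end{lm}

\subsection{Disbalanced Haar functions}
Put
\[
h_I^w=h_I-\frac{(w,h_I)}{w(I)}\chi_I .
\]
This function is supported on $I$, is constant on each half of $I$, and is orthogonal to $\chi_I$ in $L^2(w)$. Hence the functions $h_I^w$ are mutually orthogonal in $L^2(w)$, and $\|h_I^w\|_w^2\le\|h_I\|_w^2=\av wI$. Define $h_I^v$ in the same way, and let $r_I=(fw,h_I^w)$ and $\rho_I=(gv,h_I^v)$. Then
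\begin{equation}\label{split}
(fw,h_I)=f_I(w,h_I)+r_I,\qquad (gv,h_I)=g_I(v,h_I)+\rho_I,
\end{equation}
and Bessel's inequality gives
\begin{equation}\label{bessel}
\sum_I\frac{r_I^2}{\av wI}\le\|f\|_w^2,\qquad
\sum_I\frac{\rho_I^2}{\av vI}\le\|g\|_v^2.
\end{equation}

\begin{lm}\label{comp}
If \eqref{c1}--\eqref{c3} hold, then each of $\Lambda(f,g)$ and $\Lambda_0(f,g)$ is at most the other plus $6B\|f\|_w\|g\|_v$.
\end{lm}

\begin{proof}
Let $\|f\|_w=\|g\|_v=1$. By \eqref{split}, the $I$-th terms of the two series differ by at most
\[
|f_I(w,h_I)\rho_I|+|g_I(v,h_I)r_I|+|r_I\rho_I|.
\]
By \eqref{c2}, Lemma \ref{carl} and \eqref{bessel},
\[
\sum_I|f_I(w,h_I)\rho_I|
\le\Bigl(\sum_If_I^2(w,h_I)^2\av vI\Bigr)^{1/2}
\Bigl(\sum_I\frac{\rho_I^2}{\av vI}\Bigr)^{1/2}\le\sqrt5\,B.
\]
The second sum is estimated symmetrically, using \eqref{c3}. The third is at most $B$, by \eqref{c1}, Cauchy--Schwarz and \eqref{bessel}. Finally, $2\sqrt5+1<6$.
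\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Conditions \eqref{c1}--\eqref{c3} are necessary by Section \ref{s:nec}. When they hold, Lemma \ref{comp} shows that $\Lambda$ is bounded if and only if $\Lambda_0$ is. The latter is equivalent to the boundedness of $f\mapsto T_0(fw)$. \qed

\subsection{Proof of Theorem \ref{t1}}
Assume \eqref{test}. By Section \ref{s:nec}, Lemma \ref{comp} applies with $B=2A$. For $g\ge0$ supported on $J$ we have
\[
\Lambda(\chi_J,g)=\sup_\sigma\int_JT_\sigma(\chi_Jw)\,gv\,dx\le A\,w(J)^{1/2}\|g\|_v,
\]
and therefore
\[
\int\Bigl(\sum_{I\subset J}\frac{\alpha_I}{|I|}\av wI\chi_I\Bigr)gv\,dx
\le\Lambda_0(\chi_J,g)\le13A\,w(J)^{1/2}\|g\|_v.
\]
By duality this is the first condition in \eqref{test0}, with constant $13A$. The second is symmetric. So Theorem \ref{t3} bounds $\Lambda_0$ with constant $65A$, and Lemma \ref{comp} bounds $\Lambda$ with constant $77A$. \qed

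\section{The bilinear weighted imbedding theorem}\label{s:imb}

Let $\kappa_I\ge0$, with $\kappa_I=0$ whenever $w(I)v(I)=0$. Put
\[
K_J=\sum_{I\subset J}\kappa_I,\qquad
M_J=\sum_{I\subset J}\kappa_I\frac{K_I}{v(I)},\qquad
N_J=\sum_{I\subset J}\kappa_I\frac{K_I}{w(I)}.
\]

\begin{thm}\label{imb}
Suppose that, for all $J\in\cD$,
\begin{equation}\label{hyp}
K_J^2\le A^2w(J)v(J),\qquad M_J\le A^2w(J),\qquad N_J\le A^2v(J).
\end{equation}
Then $\sum_I\kappa_I|f_Ig_I|\le5A\|f\|_w\|g\|_v$.
\end{thm}

\begin{proof}
We may assume that $A=1$, $f,g\ge0$ and $\|f\|_w=\|g\|_v=1$. Define
\[
Q_J(s,t)=\int_J(f-s)^2w\,dx+\int_J(g-t)^2v\,dx+M_Js^2+2K_Jst+N_Jt^2,
\]
and let $\Phi_J=\inf_{s,t\ge0}Q_J(s,t)$. We claim that
\begin{equation}\label{step}
\Phi_J\ge\Phi_{J_-}+\Phi_{J_+}+\tfrac25\kappa_Jf_Jg_J.
\end{equation}

If $\kappa_J=0$, then $Q_J=Q_{J_-}+Q_{J_+}$ and \eqref{step} is clear. Otherwise $w(J),v(J)>0$, so the infimum is attained at some point $(s,t)$. Both partial derivatives of $Q_J$ are nonnegative there, because either variable may be increased. Put $a=K_J/w(J)$ and $b=K_J/v(J)$. Since $M_J\le w(J)$ and $N_J\le v(J)$, the two inequalities for the derivatives give
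\[
f_J\le2s+at,\qquad g_J\le2t+bs.
\]
We multiply them and use $ab\le1$:
\[
f_Jg_J\le2bs^2+(4+ab)st+2at^2\le\tfrac52(bs^2+2st+at^2).
\]
But by the definition of $K$, $M$ and $N$,
\[
\kappa_J(bs^2+2st+at^2)=(Q_J-Q_{J_-}-Q_{J_+})(s,t)\le\Phi_J-\Phi_{J_-}-\Phi_{J_+}.
\]
This proves \eqref{step}.

Iterating \eqref{step} and using $\Phi_I\ge0$, we obtain
\[
\tfrac25\sum_{I\subset J}\kappa_If_Ig_I\le\Phi_J\le Q_J(0,0)=\int_Jf^2w\,dx+\int_Jg^2v\,dx.
\]
Sum over all $J$ of length $2^n$ and let $n\to\infty$. The result is $\sum_I\kappa_If_Ig_I\le5$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{carl}]
Apply Theorem \ref{imb} with $v=w$ and $g=f$. Its hypotheses hold because $K_J\le Aw(J)$, and hence $M_J=N_J\le AK_J\le A^2w(J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Put $\kappa_I=\alpha_I\av wI\av vI$, so that $(T_0(fw),gv)=\sum_I\kappa_If_Ig_I$ for $f,g\ge0$. The function in the first condition of \eqref{test0} is, $v$-almost everywhere,
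\[
U_J=\sum_{I\subset J}\frac{\kappa_I}{v(I)}\chi_I.
\]
This condition is necessary because $0\le U_J\le T_0(\chi_Jw)$, and the second is necessary by symmetry.

Conversely, assume \eqref{test0}. Then $K_J=\int_JU_Jv\,dx\le A\,w(J)^{1/2}v(J)^{1/2}$. Expanding $U_J^2$ and keeping only the pairs $I'\subset I$, we also get
\[
M_J=\sum_{I'\subset I\subset J}\frac{\kappa_I\kappa_{I'}}{v(I)}\le\|U_J\|_v^2\le A^2w(J).
\]
In the same way $N_J\le A^2v(J)$, and Theorem \ref{imb} applies.
\end{proof}

The proofs of Theorems \ref{t1}--\ref{t3} are now complete.

\section{Concluding remarks}

1) The two pieces of the Bellman function in \cite[Lemmas 7.2 and 7.3]{NTV1} are degenerate cases of $\Phi_J$. Drop the index $J$, write $w,v$ for $w(J),v(J)$, and let $x=\int_Jfw\,dx$ and $y=\int_Jgv\,dx$. Then
\[
Q(0,0)-\Phi=\sup_{s,t\ge0}\bigl[2xs+2yt-(w+M)s^2-2Kst-(v+N)t^2\bigr].
\]
Setting $K=0$, or setting $M=N=0$ and using $2st=\inf_{\lambda>0}(\lambda s^2+\lambda^{-1}t^2)$, turns the right side into
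\[
\frac{x^2}{w+M}+\frac{y^2}{v+N}
\qquad\text{or}\qquad
\sup_{\lambda>0}\Bigl(\frac{x^2}{w+\lambda K}+\frac{y^2}{v+\lambda^{-1}K}\Bigr),
\]
respectively. These are the two expressions used in \cite{NTV1}. Putting $K,M,N$ under a single minimum removes the division into cases. Leaving that minimum uncomputed makes any check of concavity unnecessary.

\medskip

2) The constant $5$ can be lowered to $4$. In $Q_J$, multiply $M_J$ and $N_J$ by $\beta=\sqrt2-1$, and multiply $K_J$ by $\gamma=2-\sqrt2$. Since $\sqrt2\gamma=2\beta$ and $2+\gamma^2=4\gamma$, at the minimum we have
\[
f_Jg_J\le(\sqrt2s+\gamma at)(\sqrt2t+\gamma bs)\le2(\beta bs^2+2\gamma st+\beta at^2).
\]
So \eqref{step} holds with $\frac12$ in place of $\frac25$. In Theorem \ref{imb} the constant $4$ is optimal, because it is already optimal in Lemma \ref{carl}; see \cite{NTV3}.

\medskip

3) The square function theorem \cite[Theorem 9.1]{NTV1} states that
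\[
\sum_I(fw,h_I)^2\av vI\le C^2\|f\|_w^2
\]
if and only if \eqref{c1} and \eqref{c2} hold. This also follows. Taking $f=\chi_J$ gives \eqref{aver}, and with it necessity. Sufficiency, with $C=(1+\sqrt5)B$, follows from \eqref{split}, \eqref{bessel} and Lemma \ref{carl}.

\medskip

4) The proofs in \cite{NTV2,TTV} apply to an individual multiplier $T_\sigma$, and those in \cite{LSU,T,H} apply to positive operators in $L^p$. Our argument uses the whole family of signs and the exponent $2$, as do the theorems of \cite{NTV1}, and we make no claim about those extensions.

\end{document}
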